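\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{enumitem}
\setlist{nosep}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Cyc}{\mathrm{Cyc}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Tot}{\mathrm{Tot}}
\newcommand{\KU}{\mathrm{KU}}
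\newcommand{\SU}{\mathrm{SU}}
\newcommand{\BU}{B\mathrm{U}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\hq}{\!\sslash\!}
\newcommand{\heading}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title{Rigidity of Cyclification:\\ T-Duality implies K-Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The cyclification of a space is the homotopy quotient of its free loop space by rotation of loops. Applied to the classifying space of a generalized, possibly non-abelian, cohomology theory, it describes the Kaluza--Klein reduction of charges on a circle. Sati and Schreiber have proposed to call two such theories T-dual when their cyclifications are equivalent. The known examples come from twisted K-theory.

\smallskip
We prove that there are no others. If the cyclifications of two connected spaces have equivalent constant-loop components, then either the spaces are equivalent, or they classify twisted K-theory in even and in odd degree, with coefficients in a $\KU$-module and possibly orbifolded by a discrete group with a degree-4 twist. The $H$-flux, the infinite loop space structure and Bott periodicity are not assumed. They are all extracted from the bare equivalence. For higher tori and for $\SU(2)$ in place of the circle, every equivalence comes with an equivalence of the spaces.

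\smallskip
In particular, every simply connected space is determined by its cyclification. As an application, we derive the K-theory classification of D-brane charge from T-duality, and we show that no flux quantization law with an exact T-dual lifts to eleven dimensions or admits S-duality.
\end{abstract}

\tableofcontents

\section{Introduction and Overview}

\noindent{\bf Cyclification and dimensional reduction.}
For a space $\cA$ and a compact connected Lie group $K$, the \emph{$K$-cyclification} of $\cA$ is the homotopy quotient
\[
  \Cyc_K(\cA) := \Map(K,\cA)\hq K \xrightarrow{\;\;c\;\;} BK .
\]
For $K=S^1$ we write $\Cyc(\cA)$. This is the cyclic loop space, whose cohomology is computed by cyclic homology when $\cA$ is simply connected \cite{Jones87}. Its universal property is \cite[\S2.2]{BSS19}\cite{SS24}:
\begin{equation}\label{Adjunction}
  \big\{\,Y\to \Cyc_K(\cA)\,\big\}
  \;\simeq\;
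  \big\{\,\text{principal $K$-bundles } P\to Y \text{ with a map } P\to\cA\,\big\},
\end{equation}
where $P$ is classified by the composite with $c$. A \emph{flux quantization law} for a field theory is a choice of space $\cA$ whose maps classify the charges of the theory. By \eqref{Adjunction}, the cyclification then classifies the same charges after reduction along the fibers of $P$. As long as the map $c$ is remembered, nothing is lost, since $\cA$ is its space of sections.

\heading{Generalized T-duality.}
T-duality is the phenomenon that the reduced theory does not know which circle it came from. Accordingly, Sati and Schreiber \cite[\S1]{SS24} forget $c$ and speak of a generalized T-duality between $\cA$ and $\cB$ whenever
\begin{equation}\label{Duality}
  \Cyc_K(\cA)\;\simeq\;\Cyc_K(\cB).
\end{equation}
Their example, established rationally in \cite{FSS18}, is the pair of classifying spaces for twisted K-theory in degrees $0$ and $1$, which quantize the fluxes of type IIA and type IIB string theory \cite{MM97}\cite{Witten98}.

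Condition \eqref{Duality} does not mention K-theory or a $B$-field, and it does not ask that charges can be added. One might therefore expect many solutions. There is also reason to want them, because twisted K-theory fits badly with the other string dualities: it is not covariant under S-duality \cite{DMW02}\cite{KS05}, and it agrees only approximately with the reductions of the laws proposed for M-theory. Among the latter is the non-abelian law $\cA=S^4$ of \emph{Hypothesis H} \cite{FSS20}. So one asks:
\begin{center}
\emph{Which spaces have a T-dual? Equivalently, how much of $\cA$ does $\Cyc_K(\cA)$ remember?}
\end{center}

\heading{The classification.}
We answer this for all tori and for $\SU(2)$. For connected $\cA$, let $\Cyc^0_K(\cA)$ be the component containing the constant loops. For a $\KU$-module $M$, let
\[
  \cK^0(M) := \Omega^\infty_0 M \hq \BU(1)
\]
be the classifying space of twisted $M$-cohomology in rank zero. More generally we allow a discrete group $\Gamma$ to act on $M$, projectively with an anomaly $\omega\in H^4(B\Gamma;\Z)$, and divide by this action as well (Def.~\ref{KTheories}). Our main result, Thm.~\ref{Main}, says that for arbitrary connected spaces
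\begin{equation}\label{MainInIntro}
  \Cyc^0(\cA)\simeq\Cyc^0(\cB)
  \quad\Longleftrightarrow\quad
  \left\{
  \begin{array}{l}
    \cA\simeq\cB,\ \text{ or}\\[2pt]
    \cA\simeq\cK^0(M)\ \text{ and }\ \cB\simeq\cK^0(\Sigma M)\ \text{ for some } M .
  \end{array}
  \right.
\end{equation}
For tori of rank at least $2$ and for $\SU(2)$, only the first alternative occurs. No finiteness or nilpotence assumption is made, and nothing is localized.

The proof has two steps. The two circle directions give classes $u,\hat u\in\pi_2$ of the common cyclification. Their Whitehead product $y=[u,\hat u]$ turns out to lie in both $\pi_3(\cA)$ and $\pi_3(\cB)$, and $[y,-]$ turns out to be a periodicity operator. This is the origin of the $H$-flux and of the Bott element. We then show that each of $\cA,\cB$ is a fiberwise loop space of the other over a canonical map from $B^3\Z$, or from a gerbe with that fiber. Iterating gives a periodic spectrum, which Snaith's theorem identifies as a $\KU$-module.

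\heading{Cyclic loop spaces determine spaces.}
One consequence of \eqref{MainInIntro} makes no reference to duality. If $\cA$ is simply connected and $\cB$ is any space, then
\[
  \Map(S^1,\cA)\hq S^1\;\simeq\;\Map(S^1,\cB)\hq S^1
  \qquad\Longrightarrow\qquad
  \cA\simeq\cB .
\]
Likewise, every connected finite-dimensional complex, with any fundamental group, is determined by $\Cyc^0$ (Cor.~\ref{Rigidity}).

\heading{Application to brane physics.}
Suppose that a type IIA law has simply connected components, that a different type IIB law is connected, and that their cyclifications are equivalent. Then the two laws are twisted $K^0$ and $K^1$ with coefficients in an abelian group, including all sectors of the Romans mass (Cor.~\ref{HypothesisK}). In this sense the K-theory hypothesis for D-brane charge is a consequence of T-duality.

It also follows that the conflicts mentioned above cannot be removed by passing to non-abelian cohomology. A law with a T-dual is never the reduction of a law in one dimension higher, and it never admits S-duality (Cor.~\ref{NoGo}).

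\heading{Relation to earlier work.}
The implication ``$\Leftarrow$'' in \eqref{MainInIntro} is the topological T-duality of Bouwknegt, Evslin and Mathai \cite{BEM04}, in the universal form due to Bunke and Schick \cite{BS05}. We adapt their argument to the present setting in \S\ref{Existence}, which gives the integral lift asked for in \cite{SS24}. Lind, Sati and Westerland \cite{LSW20} observed that Snaith's theorem makes $\KU$ universal among ring spectra, twisted by $H$-flux, for which the T-duality transform is invertible. There the stable theory, the twist and the transform are given in advance. The new part here is ``$\Rightarrow$'', where they have to be constructed from an arbitrary equivalence of spaces.

For higher tori it is known that some $H$-fluxes have no classical T-dual \cite{MR05}\cite{BRS06}, and for $\SU(2)$ that spherical T-duals need not exist or be unique \cite{BEM15}. Our theorem shows that no choice of classifying space repairs this. Golub, Sati and Schreiber \cite{GSS26} construct integral comparison maps from a variant of $\Cyc(S^4)$ to twisted K-theory. Cor.~\ref{NoGo} shows that no cyclification is equivalent to twisted K-theory.

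We classify exact equivalences only. Dualities that exist only on a covering space are outside our scope. An example is the $\mathrm{O}(n,n;\Z)$-symmetry of \cite{BRS06}, which lives on the universal cover of $\Cyc^0_{T^n}(B^3\Z)$.

\heading{Outline.}

\noindent In \S\ref{Equivalences} we state the classification (Thm.~\ref{Main}) and reduce it to the case of the circle.

\noindent In \S\ref{Periodicity} we show that a T-duality makes homotopy groups periodic (Prop.~\ref{Bott}).

\noindent In \S\ref{KTheory} we construct the T-duality of K-theories and prove that there is no other (Thm.~\ref{Recognition}).

\noindent In \S\ref{Consequences} we draw the consequences for loop spaces and for flux quantization.

\noindent In \S\ref{Background} we collect the classical facts that we use.

\section{Equivalences of cyclifications}\label{Equivalences}

Spaces are $\infty$-groupoids, and all limits and colimits are homotopy limits and colimits. We write $\tau_{\ge k}$ for the $(k-1)$-connected cover, $\tau_{\le k}$ for the $k$-truncation, $L$ for the free loop space, and $\Tot(F)$ for the total space of a local system $F$ of spaces. A subscript on a mapping space selects a connected component.

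\subsection{The classification theorem}

\begin{notation}[Constant loops]
Let $\cA$ be pointed and connected, and let $K$ be a compact connected Lie group. We set $\Cyc^0_K(\cA):=\Map(K,\cA)_0\hq K$, where $\Map(K,\cA)_0$ is the component of the constant maps. The constant maps give
\[
  j:\cA\times BK\longrightarrow\Cyc^0_K(\cA).
\]
Its restriction $u:BK\to\Cyc^0_K(\cA)$ to the base point of $\cA$ is a section of $c$.
\end{notation}

\begin{definition}[Geometric equivalences and T-dualities]\label{Geometric}
Given an equivalence $\Cyc^0_K(\cA)\simeq\Cyc^0_{\hat K}(\cB)$, we take it to be pointed and denote both sides by $\cC$. Everything belonging to the second description of $\cC$ carries a hat, as in $\hat c$ and $\hat u$. The equivalence is \emph{geometric} if $c\circ\hat u:B\hat K\to BK$ is an equivalence. Otherwise it is a \emph{T-duality}, and $\cB$ is a \emph{T-dual} of $\cA$.
\end{definition}

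\begin{definition}[Gerbes and K-theories]\label{KTheories}
\

\noindent{\bf (i)} A \emph{gerbe} is a pointed connected space $\cG$ whose only non-trivial homotopy groups are a group $\Gamma=\pi_1\cG$ and $\pi_3\cG\cong\Z$, with a chosen generator $\iota$ fixed by $\Gamma$. Equivalently, $\cG$ is the fiber of a map $\omega:B\Gamma\to B^4\Z$.

\noindent{\bf (ii)} The identity components of the loop spaces $\Omega_g\cG$ form a local system of pointed spaces, which $\iota$ identifies with the constant system $\BU(1)=BS^1$. We denote the resulting map by
\begin{equation}\label{Translation}
  \lambda:\cG\times BS^1\longrightarrow L\cG,\qquad \lambda(g,w)\in\Omega_g\cG .
\end{equation}
For a local system of spectra $M$ on $\cG$, parallel transport along these loops is a natural map $\Sigma^\infty_+BS^1\otimes M\to M$. Its restriction to the bottom cell $S^2$ of the summand $\Sigma^\infty BS^1$ is the \emph{Bott map} $\beta:\Sigma^2M\to M$.

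\noindent{\bf (iii)} We call $M$ a \emph{K-theory} if $\beta$ is an equivalence, and then set
\[
  \cK(M):=\Tot(\Omega^\infty M),\qquad \cK^0(M):=\Tot(\Omega^\infty\tau_{\ge1}M).
\]
\end{definition}

\begin{remark}[The name]
If $\Gamma=1$, then $\cG=B^3\Z$. By Snaith's theorem (Fact~\ref{Snaith}), a K-theory is then the same as a $\KU$-module, on which $\BU(1)$ acts by tensoring with line bundles. So $\cK(M)=\Omega^\infty M\hq\BU(1)$ classifies twisted K-theory with coefficients in $M$, and $\cK^0(\KU)=\BU\hq\BU(1)$.

In general a K-theory is a $\KU$-module on which this action has been extended to the extension $\Omega\cG$ of $\Gamma$ by $\BU(1)$. For finite $\Gamma\subset\SU(2)$, these extensions are the homotopy types of the Platonic 2-groups of \cite{EG17} that appear in \cite[\S4]{SS24}.
\end{remark}

\begin{theorem}[Classification of equivalences of cyclifications]\label{Main}
Let $K$ and $\hat K$ be two tori of positive dimension, or both $\SU(2)$. Let $\cA$ and $\cB$ be connected spaces, and let $\phi:\Cyc^0_K(\cA)\to\Cyc^0_{\hat K}(\cB)$ be an equivalence.
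\begin{itemize}[leftmargin=1cm]
\item[\bf(i)] If $\phi$ is geometric, then $K\cong\hat K$ and $\cA\simeq\cB$.
\item[\bf(ii)] Every K-theory $M$ has a standard T-duality $T_M:\Cyc^0\cK^0(M)\to\Cyc^0\cK^0(\Sigma M)$.
\item[\bf(iii)] If $\phi$ is a T-duality, then $K\cong\hat K\cong S^1$, and there are a K-theory $M$ and equivalences
\[
  \cA\simeq\cK^0(M),\qquad \cB\simeq\cK^0(\Sigma M),
\]
under which $\phi$ is $T_M$ followed by a geometric equivalence.
\end{itemize}
\end{theorem}

\begin{proof}
Part (i) is Prop.~\ref{GeometricCase}, and part (ii) is Prop.~\ref{Standard}. In part (iii) the groups are circles by Props.~\ref{Spherical} and \ref{Tori}, and the remaining claims are Thm.~\ref{Recognition}.
\end{proof}

\subsection{Recovering a space from its constant loops}

\begin{lemma}[Maps of degree one]\label{Sections}
Let $\cC=\Cyc^0_K(\cA)$, and let $\cU=\Map(BK,BK)_{\id}$, a group under composition.
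\begin{itemize}[leftmargin=1cm]
\item[\bf(i)] Every $v:BK\to\cC$ with $c\circ v\simeq\id$ is homotopic to $u$.
\item[\bf(ii)] $\Map(BK,\cC)_u\hq\cU\simeq\cA$.
\item[\bf(iii)] If $K$ is a torus, then $\Map(BK,\cC)_u\simeq\cA\times BK$, and evaluation at the base point becomes $j$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider the $\cU$-equivariant map
\[
  \cA\times\cU\longrightarrow\{v: c\circ v\simeq\id\}\subset\Map(BK,\cC),
  \qquad (a,\psi)\longmapsto j\big(a,\psi(-)\big).
\]
It lies over the connected space $\cU$. On the fibers over $\id$ it is the map from $\cA$ to the space of sections of $c$. This is an equivalence by \eqref{Adjunction}, because the universal bundle has contractible total space. So the displayed map is an equivalence, which gives (i) and (ii). For a torus, evaluation at the base point is an equivalence $\cU\simeq BK$, which gives (iii).
\end{proof}

\begin{proposition}[Geometric equivalences]\label{GeometricCase}
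If $\Cyc^0_K(\cA)\simeq\Cyc^0_{\hat K}(\cB)$ is geometric, then so is its inverse, and $\cA\simeq\cB$.
\end{proposition}

\begin{proof}
Identify $B\hat K$ with $BK$ along $c\circ\hat u$. Then $\hat u\simeq u$ by Lem.~\ref{Sections}(i), so $\hat c\circ u\simeq\id$. By Lem.~\ref{Sections}(ii), both $\cA$ and $\cB$ are equivalent to $\Map(BK,\cC)_u\hq\cU$.
\end{proof}

\subsection{Whitehead products in a cyclification}

In this subsection $K=S^d$ with $d\in\{1,3\}$, and $\cC=\Cyc^0_K(\cA)$. We use the same letter for a map and for its effect on homotopy groups. We also write $u\in\pi_{d+1}\cC$ for the image of the generator of $\pi_{d+1}BK=\Z$.

\begin{notation}[Constant and based loops]\label{AandI}
Since $c$ has a section, $\ker c\subset\pi_*\cC$ is $\pi_*\Map(K,\cA)_0$. Evaluation at $1\in K$ is split by the constant maps and has fiber $\Omega^d\cA$. Let
\[
  A_k\cong\pi_k\cA,\qquad I_k\cong\pi_k\Omega^d\cA\cong\pi_{k+d}\cA
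\]
be the corresponding subgroups of $\pi_k\cC$. Then
\[
  \pi_1\cC=I_1\rtimes A_1,\qquad \pi_k\cC=\pi_kBK\oplus A_k\oplus I_k\quad(k\ge2).
\]
We write $e:\ker c\to A$ for the projection induced by evaluation. Its kernel is $I$.
\end{notation}

\begin{lemma}[Whitehead products]\label{Calculus}
\
\begin{itemize}[leftmargin=1cm]
\item[\bf(i)] The map $e$ preserves Whitehead products, compositions and $\pi_1$-actions. Hence $I$ is stable under $\pi_1\cC$ and $[\ker c,I]\subset I$. Moreover $[I,I]=0$, and $I_1$ acts trivially on $I$.
\item[\bf(ii)] $[u,A_k]=0$ for $k\ge2$, and $A_1$ fixes $u$.
\item[\bf(iii)] The maps
\[
  I_k\to A_{k+d},\ \ v\mapsto e[u,v]\quad(k\ge2),
  \qquad\quad
  I_1\to A_{1+d},\ \ g\mapsto e(gu-u)
\]
agree up to sign with the adjunction isomorphisms. We denote their inverses by $\xi:A_{k+d}\to I_k$.
\item[\bf(iv)] A class $v\in\ker c$ of degree at least $2$ lies in $A$ if and only if $[u,v]=0$. The stabilizer of $u$ in $\pi_1\cC$ is $A_1$.
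\item[\bf(v)] For $a\in A_{d+1}$ and $v\in\ker c$ of degree $d+1$, the element $\xi a\in\pi_1\cC$ acts by
\[
  (\xi a)\,v=v-\xi[a,e(v)].
\]
\end{itemize}
\end{lemma}

\begin{proof}
For (i), note that $e$ is induced by a map of spaces and that $I$ comes from the H-space $\Omega^d\cA$. Part (ii) holds already in $\cA\times BK$.

For (iii), let $f:S^k\to\Omega^d\cA$. By Lem.~\ref{Action}, the class in question is, up to sign, the difference class of the two maps $S^d\times S^k\to\cA$ obtained by evaluating $t\cdot f(z)$ and $f(z)$ at $1\in K$. The second map is constant. The first is $(t,z)\mapsto f(z)(t^{\pm1})$, which factors through $S^d\wedge S^k$ as the adjoint of $f$, up to sign. Part (iv) follows from (ii) and (iii).

For (v), put $g=\xi a$. Since $g$ acts trivially on $I$, we may assume $v\in A$. Then $gv-v\in I$, because $e(g)=1$. Now apply $e$ to
\[
  0=g[u,v]=[u,gv]+[gu-u,gv].
\]
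The result is $e[u,gv-v]+[a,v]=0$, which is the claim.
\end{proof}

For $v=mu+a+\xi a'\in\pi_{d+1}\cC$, Lem.~\ref{Calculus} and Fact~\ref{WhiteheadFacts} give
\begin{equation}\label{Square}
  e\big([v,v]-m^2[u,u]\big)=2m\,a'+[a,a],
  \qquad\text{and for $d=1$:}\quad e(v\circ\eta)=m\,a'+a\circ\eta .
\end{equation}
The class $[u,u]$ comes from $\pi_{2d+1}BK$, so it is torsion. For $d=1$ we have $u\circ\eta=0$.

\begin{lemma}[Invariant functionals]\label{Invariant}
Let $\ell:\pi_{d+1}\cC\to\Z$ be a $\pi_1\cC$-invariant homomorphism. Then $\ell(a)=0$ and $\ell\big(\xi[a,a']\big)=0$ for all $a,a'\in A_{d+1}$.
\end{lemma}

\begin{proof}
The second claim follows from Lem.~\ref{Calculus}(v). For the first, put $g=\xi a$ and write $gu=u+a+\xi b$. The class $[gu,gu]=g[u,u]$ is torsion, so $2b+[a,a]$ is torsion by \eqref{Square}. Hence $\ell(\xi b)=0$, and $\ell(gu)=\ell(u)$ gives $\ell(a)=0$.
\end{proof}

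\begin{lemma}[Dichotomy]\label{Dichotomy}
Let $\cC=\Cyc^0_K(\cA)\simeq\Cyc^0_K(\cB)$ with $K=S^d$. Then either the equivalence is geometric, or
\[
  c(\hat u)=0,\qquad \hat c(u)=0,\qquad \hat u=x+\xi y\quad\text{with}\quad \hat c(x)=0,\ \ \hat c(\xi y)=1,
\]
for some $x\in A_{d+1}$ and $y\in A_{2d+1}$.
\end{lemma}

\begin{proof}
Put $m=c(\hat u)$ and $\hat m=\hat c(u)$, and write $\hat u=mu+x+\xi y$. Since $BK$ is simply connected, Lem.~\ref{Invariant} applies to $\ell=\hat c$. So $\hat c(x)=0$ and
\[
  1=\hat c(\hat u)=m\hat m+\hat c(\xi y).
\]
Since $[\hat u,\hat u]$ is torsion, so is $2my+[x,x]$, by \eqref{Square}. Applying $\hat c\,\xi$ and Lem.~\ref{Invariant} gives $m\,\hat c(\xi y)=0$. Thus $m\hat m=1$ or $m=0$, and symmetrically $m\hat m=1$ or $\hat m=0$.

If $m=\pm1$, then $c\circ\hat u$ is an isomorphism on the polynomial ring $H^*(BK;\Z)$, so it is an equivalence. Otherwise $m=\hat m=0$ and $\hat c(\xi y)=1$.
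\end{proof}

\subsection{The 3-sphere and higher tori}

\begin{proposition}[No spherical T-duality]\label{Spherical}
Every equivalence $\Cyc^0_{\SU(2)}(\cA)\simeq\Cyc^0_{\SU(2)}(\cB)$ is geometric.
\end{proposition}

\begin{proof}
Otherwise $\hat c$ sends $\xi y\in I_4$ to the generator of $\pi_4B\SU(2)$, by Lem.~\ref{Dichotomy}. But $[\xi y,\xi y]=0$, whereas the Whitehead square of that generator is non-zero (Fact~\ref{WhiteheadFacts}).
\end{proof}

\begin{proposition}[No T-duality on higher tori]\label{Tori}
Let $T$ and $\hat T$ be tori of ranks $n\ge2$ and $\hat n\ge1$. Then every equivalence $\cC=\Cyc^0_T(\cA)\simeq\Cyc^0_{\hat T}(\cB)$ is geometric.
\end{proposition}

\begin{proof}
Put $X=\Map(T,\cA)_0$. A basis of $\pi_2BT$ gives splittings $T=S^1_i\times T_i$ for $i=1,\dots,n$. The fiber of $\cC\to BT_i$ is
\[
  X\hq S^1_i=\Cyc^0\big(\Map(T_i,\cA)_0\big).
\]
Its homotopy groups inject into those of $\cC$, and agree with them outside degree $2$. So Lem.~\ref{Calculus} applies for each $i$, and gives a class $u_i$ and a projection $e_i$ with kernel $I^{(i)}$. The $e_i$ commute. Hence for $k\ge2$
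\[
  \pi_kX=\bigoplus_{J\subset\{1,\dots,n\}}V^J_k,
  \qquad V^J_k\cong\pi_{k+|J|}\cA,
\]
where $e_i$ acts on $V^J$ as $0$ for $i\in J$ and as the identity for $i\notin J$. Write $V^{\mathrm{top}}=\bigcap_iI^{(i)}$ for the summand with $|J|=n$.

\smallskip
\noindent\emph{Step 1: $\hat c$ vanishes on $\pi_2X$.}
By Lem.~\ref{Invariant}, it vanishes on the image of each $e_i$, so on all summands other than $V^{\mathrm{top}}_2$. Suppose that $z\in V_2^{\mathrm{top}}$ has $\hat c(z)\ne0$. Then $\pi_{n+2}\cA\otimes\Q\neq0$. By Lem.~\ref{Calculus}(i),
\begin{equation}\label{TopClass}
  [z,V^J]=0\ \text{ for } J\neq\emptyset,
  \qquad
  [z,\pi_kX]\subset V^{\mathrm{top}} .
\end{equation}
In particular $[z,z]=0$, so $D=[z,-]$ squares to zero on $\pi_{\geq 2}\cC\otimes\Q$ by the Jacobi identity.

We claim that $D$ is exact in degrees $k\ge3$. Choose a basis of $\pi_2B\hat T$ in which $z=r\hat u_1+z'$ with $r\neq 0$ and $\hat c(z')=0$. For $w\in\hat I^{(1)}$ we have $\hat e_1Dw=r\,\hat e_1[\hat u_1,w]$. So by Lem.~\ref{Calculus}(iii), $\hat e_1D$ maps $\hat I^{(1)}_{k}\otimes\Q$ isomorphically onto the image of $\hat e_1$ in degree $k+1$, for all $k\ge2$. Given a cycle of degree at least $3$, we can therefore subtract a boundary so that it lies in $\hat I^{(1)}\otimes\Q$. There $D$ is injective, so the claim follows.

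By exactness and \eqref{TopClass}, every rational cycle of degree $k\ge4$ lies in $V^{\mathrm{top}}\otimes\Q$. The summand $V^{\{1\}}_k$ consists of cycles, and it is not the top summand because $n\ge2$. So $\pi_l\cA\otimes\Q=0$ for all $l\ge5$. This forces $n=2$ and $\pi_4\cA\otimes\Q\ne0$, while $\pi_5\cC\otimes\Q=0$. But then $V_4^\emptyset\otimes\Q$ is non-zero and consists of cycles, a contradiction.

\smallskip
\noindent\emph{Step 2: conclusion.}
Put $f=c\hat u$ and $\hat f=\hat cu$ on $\pi_2$. By Step 1 we have $\hat c=\hat fc$ on $\pi_2\cC$, so $\hat ff=\id$. If $\hat n\ge2$, then also $f\hat f=\id$ by symmetry, and the equivalence is geometric.

It remains to exclude $\hat n=1$. In that case choose $t_0,t_1\in\pi_2BT$ with $t_0\ne0$, $\hat f(t_0)=0$ and $\hat f(t_1)=1$. In the notation for $\Cyc^0(\cB)$, write
\[
  u(t_0)=b_0+\hat\xi b_0',\qquad u(t_1)=\hat u+b_1+\hat\xi b_1' .
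\]
Then $0=\hat e[u(t_1),u(t_0)]=b_0'+[b_1,b_0]$. So by Lem.~\ref{Invariant}, every invariant functional vanishes on $u(t_0)$. This contradicts $c(u(t_0))=t_0\neq0$.
\end{proof}

\section{T-duality as Bott periodicity}\label{Periodicity}

In this section we fix a T-duality $\cC=\Cyc^0(\cA)\simeq\Cyc^0(\cB)$. By Lem.~\ref{Dichotomy} and its mirror image,
\[
  \hat u=x+\xi y,\qquad u=\hat x+\hat\xi\hat y,
\]
with $x\in A_2$, $y\in A_3$, $\hat x\in\hat A_2$ and $\hat y\in\hat A_3$. The classes $x$ and $\hat x$ lie in $\ker c\cap\ker\hat c$. Every statement below has a mirror image with hats exchanged, which we use freely.

\begin{lemma}[The dual circle consists of based loops]\label{Based}
We have $x=\hat x=0$ and
\[
  y=[u,\hat u]=\hat y .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: $x\in\hat I_2$.}
From $\hat u\circ\eta=0$ and \eqref{Square} we get $x\circ\eta=0$, and hence $[x,x]=0$. Put $g=\xi x\in\pi_1\cC$ and write $gu=u+x+\xi b$. Since $(gu)\circ\eta=0$, formula \eqref{Square} gives $b=0$. So
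\[
  gu=u+x .
\]
By Lem.~\ref{Calculus}(v), $g$ fixes every $v\in\pi_2\cC\cap\ker c$ with $[x,e(v)]=0$. This holds for $v=\hat u$, because $e(\hat u)=x$. It also holds for $v=\hat x$, because $[x,e(\hat x)]=e[\hat u,\hat x]=0$.

As $g$ fixes $\hat u$, it lies in $\hat A_1$, so it commutes with $\hat e$. Therefore
\[
  \hat x+\hat e(x)=\hat e(gu)=g\,\hat e(u)=g\hat x=\hat x .
\]
So $\hat e(x)=0$, which means $x\in\hat I_2$.

\smallskip
\noindent\emph{Step 2: $x=0$.}
Write $[u,\hat u]=b+i$ with $b\in\hat A_3$ and $i\in\hat I_3$. We have $[x,i]=0$ by Step 1. From $[\hat u,b]=0$ we get $[x,b]=-[\xi y,b]\in I$. Hence
\[
  0=e\big[x,[u,\hat u]\big]=[x,y].
\]
The class $[\xi y,x]$ lies in $I$. By the Jacobi identity and $[u,x]=0$, we have $e[u,[\xi y,x]]=\pm[y,x]=0$. So $[\xi y,x]=0$ by Lem.~\ref{Calculus}(iii). It follows that $[\hat u,x]=[x,x]+[\xi y,x]=0$, so $x\in\hat A_2$. Together with Step 1, this gives $x=0$. Symmetrically, $\hat x=0$.

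\smallskip
\noindent\emph{Step 3: $y=[u,\hat u]$.}
Now $\hat u=\xi y$ is the adjoint of $\pm y$, so $\hat u\circ\eta=0$ says that $y\circ\Sigma\eta=0$ in $\pi_4\cA$. The class $[u,\xi y]-y\in I_3\cong\pi_4\cA$ is natural in the pair $(\cA,y)$. It is therefore the image under $y$ of an element of $\pi_4S^3=\{0,\Sigma\eta\}$, and so it vanishes. Symmetrically, $[\hat u,u]=\hat y$.
\end{proof}

\begin{notation}[Splitting off the $H$-flux]\label{Primes}
Put $I'_k:=I_k\cap\ker\hat c$ and $A'_{k+1}:=\xi^{-1}(I'_k)$ for $k\ge1$. So
\[
  I_2=\Z\hat u\oplus I'_2,\qquad A_3=\Z y\oplus A'_3,
\]
while $I'_k=I_k$ and $A'_{k+1}=A_{k+1}$ for $k\neq2$. In degree one, put $A'_1:=\hat I_1$ and $\Gamma:=A_1\cap\hat A_1$. All the groups $A'_k$ with $k\ge2$ are stable under $A_1$.
\end{notation}

\begin{proposition}[Periodicity]\label{Bott}
\
\begin{itemize}[leftmargin=1cm]
\item[\bf(i)] $A'_k=\hat I'_k$ and $\hat A'_k=I'_k$ for all $k\ge1$.
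\item[\bf(ii)] $[y,y]=0$, and $[y,-]:A'_k\to A'_{k+2}$ is an isomorphism for all $k\ge2$.
\item[\bf(iii)] $A_1=A'_1\rtimes\Gamma$, and $\Gamma$ is the stabilizer of $y$ in $A_1$.
\end{itemize}
\end{proposition}

\begin{proof}
By Lem.~\ref{Based} we have $u\in\hat I_2$. So $[u,\hat I_k]=0$ for $k\geq 2$, and $\hat I_1$ fixes $u$. By Lem.~\ref{Calculus}(iv),
\begin{equation}\label{Inclusion}
  \hat I'_k\subset A_k\qquad(k\ge1).
\end{equation}
Let $v\in I'_k$ with $k\ge2$. Then $v\in\ker\hat c$, so $[u,v]\in\hat I_{k+1}\subset A_{k+1}$. Hence $[u,v]=e[u,v]=\xi^{-1}v$, and
\begin{equation}\label{HalfBott}
  [u,-]:I'_k\xrightarrow{\ \cong\ }A'_{k+1}\subset\hat I'_{k+1}.
\end{equation}
In the same way, for $g\in I_1$ we have $gu-u\in\hat I'_2\subset A_2$, which gives $A'_2\subset\hat I'_2$. Together with \eqref{Inclusion}, this proves (i) for $k\ne3$. For $k=3$ we have $A'_3\subset\hat I_3\subset\Z y\oplus A'_3$, and $\Z y\cap\hat I_3=0$ because $y=\hat y\in\hat A_3$. So (i) holds there too.

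For $a\in A_k$ with $k\geq 2$, the Jacobi identity and $[u,a]=0$ give $[y,a]=\pm[u,[\hat u,a]]$. This vanishes for $a=y\in\hat A_3$. On $A'_k$ it is, up to sign, the composite
\[
  A'_k=\hat I'_k\xrightarrow{\ [\hat u,-]\ }\hat A'_{k+1}=I'_{k+1}\xrightarrow{\ [u,-]\ }A'_{k+2}
\]
of two isomorphisms of the form \eqref{HalfBott}. This proves (ii).

Finally, $\pi_1\cC=\hat I_1\rtimes\hat A_1$ and $\hat I_1\subset A_1$, so $A_1=\hat I_1\rtimes\Gamma$. The map $\xi$ commutes with $A_1$. So an element of $A_1$ fixes $y$ exactly when it fixes $\hat u=\xi y$, that is, when it lies in $\hat A_1$.
\end{proof}

\section{Twisted K-theory from T-duality}\label{KTheory}

\subsection{K-theories are T-dual}\label{Existence}

The argument in this subsection follows Bunke and Schick \cite{BS05}, with the twist $\omega$ added.

\begin{proposition}[Standard T-duality]\label{Standard}
For a K-theory $M$ on a gerbe $\cG$, there is a T-duality
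\[
  T_M:\Cyc^0\cK^0(M)\xrightarrow{\ \sim\ }\Cyc^0\cK^0(\Sigma M).
\]
Its class $\hat u$ is $\pm\xi\iota$, where $\iota\in\pi_3\cK^0(M)$ comes from the zero section. If $\cG=B^3\Z$, then $T_M$ extends to an equivalence $\Cyc\,\cK(M)\simeq\Cyc\,\cK(\Sigma M)$.
\end{proposition}

\begin{proof}
\emph{Step 1: the case $M=0$.}
Let $\cG$ be the fiber of $\omega:B\Gamma\to B^4\Z$. Let $R$ be the pullback of $\omega$ along the cup product $BS^1\times BS^1\to B^4\Z$. Its projections $c,\hat c:R\to BS^1$ classify circle bundles $p:P\to R$ and $\hat p:\hat P\to R$.

The cup product factors through the smash product, so the part of $R$ over the wedge is
\[
  W=(BS^1\vee BS^1)\times\cG .
\]
The parts over the two wedge summands are $P$ and $\hat P$, and the part over the base point is $P\times_R\hat P\simeq\cG$. The projection $W\to\cG$ restricts to maps $H:P\to\cG$ and $\hat H:\hat P\to\cG$, which agree on $P\times_R\hat P$.

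The fiber of $W\to R$ is the join $S^1*S^1=S^3$ of the fibers of $p$ and $\hat p$. The composite
\begin{equation}\label{Join}
  S^1*S^1\longrightarrow W\longrightarrow\cG
\end{equation}
generates $\pi_3\cG$. Indeed, it factors through the maps $S^3\to\Omega(BS^1\wedge BS^1)\to\Omega B^4\Z$, and both are isomorphisms on $\pi_3$. The other component $S^3\to BS^1\vee BS^1$ is the Whitehead product of the two generators. Hence the Whitehead product on $\pi_2R=\Z^2$, with values in $\pi_3R=\Z$, is the hyperbolic form.

By \eqref{Adjunction}, the pair $(P,H)$ is classified by a map $R\to\Cyc^0(\cG)$. This map is an isomorphism on $\pi_1$ and $\pi_3$, because $H$ is. On $\pi_2$ it is an isometry from a unimodular lattice to an integral lattice of the same rank, hence an isomorphism. All other homotopy groups vanish. So $(P,H)$ gives an equivalence $R\simeq\Cyc^0(\cG)$, and so does $(\hat P,\hat H)$.

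The class $\hat u\in\pi_2R$ satisfies $\hat c(\hat u)=1$ and $[\hat u,\hat u]=0$. So $c(\hat u)=0$, and $\hat u$ generates $\ker c=\Z\,\xi\iota$.

\smallskip
\noindent\emph{Step 2: general $M$.}
By \eqref{Adjunction}, the part of $\Cyc\,\cK(M)$ over $R\simeq\Cyc^0(\cG)$ is $\Tot(\Omega^\infty p_*H^*M)$, and likewise for $(\hat P,\hat H)$. Let $q$ and $\hat q$ be the projections from $P\times_R\hat P$ to $P$ and $\hat P$. Pulling back along $q$ and integrating along the circle bundle $\hat q$ gives a map of local systems on $R$:
\[
  p_*H^*M\longrightarrow p_*q_*q^*H^*M\;\simeq\;\hat p_*\hat q_*\hat q^*\hat H^*M\longrightarrow\Sigma^{-1}\hat p_*\hat H^*M .
\]
Over the base point of $R$, the maps $H$ and $\hat H$ are null on the fiber circles. Choose null-homotopies. The homotopy $Hq\simeq\hat H\hat q$ then becomes a map $S^1\times S^1\to\BU(1)$, which generates $H^2(S^1\times S^1;\Z)$ by \eqref{Join}.

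The stalk of $M$ is a $\KU$-module, on which this map acts as the line bundle $1\pm\beta\theta\hat\theta$. Here $\theta$ and $\hat\theta$ are the generators of $\KU^1$ of the two circles. So on the stalk our map is
\[
  m+\theta m'\longmapsto\pm m'\pm\beta\hat\theta m ,
\]
which is an isomorphism. Now take total spaces and use $\Sigma^{-1}M\simeq\Sigma M$. The components of the zero sections give $T_M$. If $\cG=B^3\Z$, then $\Cyc(\cG)$ is connected, and we obtain the full equivalence.
\end{proof}

\subsection{T-duals are K-theories}

We return to an arbitrary T-duality $\cC=\Cyc^0(\cA)\simeq\Cyc^0(\cB)$ and to the notation of \S\ref{Periodicity}. The class $y$ and the group $\Gamma$ are common to both sides.

\begin{definition}[Presentations]\label{Presentation}
Let $l\in\{1,2,3\}$. A \emph{presentation of $\cA$ of level $l$} consists of a gerbe $\cG$, a local system $F$ of pointed $(l-1)$-connected spaces on $\cG$, and a pointed map $r:\Tot(F)\to\cA$, such that:
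\begin{itemize}[leftmargin=1cm]
\item[\bf(a)] the restriction of $r$ to the zero section $\cG$ maps $\pi_1\cG$ isomorphically onto $\Gamma$, and sends $\iota$ to $y$;
\item[\bf(b)] the restriction of $r$ to the fiber maps $\pi_kF$ isomorphically onto $A'_k$ for all $k\ge l$.
\end{itemize}
Presentations of $\cB$ are defined symmetrically.
\end{definition}

For $l=1$ the map $r$ is an equivalence, by Ntn.~\ref{Primes} and Prop.~\ref{Bott}(iii). Replacing $F$ by $\tau_{\ge3}F$ turns any presentation into one of level $3$.

\begin{lemma}[The $H$-flux]\label{LevelThree}
The space $\cA$ has a presentation of level $3$. For any two such presentations $(\cG,F,r)$ and $(\cG',F',r')$, there is an equivalence of gerbes $\psi:\cG'\to\cG$ with $F'\simeq\psi^*F$.
\end{lemma}

\begin{proof}
Put
\[
  \cG:=\Map(S^3,\cA)_y ,
\]
and let $s:\cG\to\cA$ be evaluation at the base point. By Fact~\ref{Evaluation}, the boundary maps of this fibration are $\pm[y,-]:A_k\to A_{k+2}$ for $k\ge2$. By Prop.~\ref{Bott} they are surjective, with kernel $\Z y$ for $k=3$ and zero otherwise, and the stabilizer of $y$ is $\Gamma$. So $s$ is injective on homotopy groups, with image $\Gamma$ in degree $1$, $\Z y$ in degree $3$, and zero elsewhere. Thus $\cG$ is a gerbe.

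The map $s$ factors through
\[
  \cA_3:=\tau_{\le2}\cG\times_{\tau_{\le2}\cA}\cA ,
\]
which has $\pi_1=\Gamma$, $\pi_2=0$, and $\pi_k=A_k$ for $k\ge3$. Attach cells of dimension at least $4$ to $\cA_3$ to kill the $\Gamma$-submodule $A'_3$ and all higher homotopy groups. The map from $\cG$ to the resulting space is an equivalence, so we obtain a retraction $\rho:\cA_3\to\cG$. Its fibers form a local system $F$ of pointed spaces, and this is a presentation of level $3$.

Any retraction $\cA_3\to\cG$ that kills $A'_3$ extends over the attached cells, because $\pi_{\ge4}\cG=0$. It is therefore homotopic to $\rho$ under $\cG$.

Now let $(\cG',F',r')$ be any presentation of level $3$. Since $\Omega^3\cG'$ is discrete and $\iota$ is invariant, evaluation $\Map(S^3,\cG')_\iota\to\cG'$ is an equivalence. Composing its inverse with $\Map(S^3,r'|_{\cG'})$ gives a map $\psi:\cG'\to\cG$ over $\cA$. It is an equivalence by (a). As $\tau_{\le2}\Tot(F')=\tau_{\le2}\cG'$, the maps $\psi$ and $r'$ induce a map $\Tot(F')\to\cA_3$ that restricts to $\psi$ on the zero section. This is an equivalence by (a) and (b). Under it, the projection $\Tot(F')\to\cG'$ becomes a retraction that kills $A'_3$, so it becomes $\rho$. Hence $F'\simeq\psi^*F$.
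\end{proof}

\begin{lemma}[T-duality is looping]\label{Looping}
Let $(\cG,F,r)$ be a presentation of $\cB$ of level $l\ge2$. Then there is a map $r'$ such that $(\cG,\Omega F,r')$ is a presentation of $\cA$ of level $l-1$. The same holds with $\cA$ and $\cB$ exchanged.
\end{lemma}

\begin{proof}
A point of $\Tot(\Omega F)$ is a pair $(g,\gamma)$, where $g\in\cG$ and $\gamma$ is a based loop in $F_g$. Let $\sigma:\cG\to\Tot(F)$ be the zero section. For $w\in BS^1$, both $\gamma$ and $\sigma\lambda(g,w)$, with $\lambda$ as in \eqref{Translation}, are loops in $\Tot(F)$ based at $\sigma(g)$. Concatenating them and applying $r$ gives a map
\[
  \Phi:\Tot(\Omega F)\times BS^1\longrightarrow (L\cB)_0\longrightarrow\cC,
  \qquad
  (g,\gamma,w)\longmapsto r\big(\gamma\cdot\sigma\lambda(g,w)\big).
\]
It lands in the component $(L\cB)_0$ of the constant loops because its domain is connected. On homotopy groups, $\Phi$ acts as follows.
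\begin{itemize}[leftmargin=.8cm]
\item On the zero section $\cG$ it is $r$ followed by the inclusion of constant loops. So it maps $\pi_1\cG$ isomorphically onto $\Gamma$, and sends $\iota$ to $y$.
\item On $\pi_k\Omega F=\pi_{k+1}F$ it is $\pm\hat\xi\circ r$. So for $k\ge l-1$ it is an isomorphism onto $\hat\xi(\hat A'_{k+1})=\hat I'_k$, which is $A'_k$ by Prop.~\ref{Bott}(i).
\item It sends the generator of $\pi_2BS^1$ to $\pm\hat\xi y=\pm u$. After inverting $w$ if necessary, the sign is $+$.
\end{itemize}
By the last point and Lem.~\ref{Sections}(i),(iii), the adjoint of $\Phi$ is a map
\[
  \Tot(\Omega F)\longrightarrow\Map(BS^1,\cC)_u\simeq\cA\times BS^1,
\]
and its composite with $j$ is the restriction of $\Phi$ to $w=*$.

We may take this map to be pointed. Indeed, a free homotopy from $\Phi|_{BS^1}$ to $u$ moves the base point along an element of $\pi_1\cC$ that fixes the class $u$. Such an element lies in $A_1$, so it can be cancelled by a self-homotopy of $u$.

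Let $r'$ be the component in $\cA$. Since $j$ identifies $\pi_*(\cA\times BS^1)$ with $A_*\oplus\Z u$, the first two points are conditions (a) and (b) for $r'$.
\end{proof}

\begin{theorem}[T-duals are K-theories]\label{Recognition}
For every T-duality $\phi:\Cyc^0(\cA)\to\Cyc^0(\cB)$, there are a K-theory $M$ and equivalences $\cA\simeq\cK^0(M)$ and $\cB\simeq\cK^0(\Sigma M)$ such that $\phi\circ T_M^{-1}$ is geometric.
\end{theorem}

\begin{proof}
\emph{Step 1: infinite delooping.}
Let $(\cG,F_0)$ be a presentation of $\cA$ of level $3$; we omit the maps $r$ from the notation. Choose any presentation $(\cG',F')$ of $\cB$ of level $3$. By Lem.~\ref{Looping}, $(\cG',\tau_{\ge3}\Omega F')$ is a presentation of $\cA$ of level $3$. So Lem.~\ref{LevelThree} lets us transport $F'$ to a presentation $(\cG,F_1)$ of $\cB$ with $F_0\simeq\tau_{\ge3}\Omega F_1$.

Repeat this, with the roles of $\cA$ and $\cB$ alternating. We obtain local systems $F_n$ on $\cG$ with
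\[
  F_n\simeq\tau_{\ge3}\Omega F_{n+1}\qquad(n\ge0).
\]
Put $E_n:=\tau_{\ge n+3}F_n$. Then $\Omega E_{n+1}\simeq\tau_{\ge n+3}\Omega F_{n+1}\simeq E_n$. So the $E_n$ form a local system $E$ of $2$-connected spectra on $\cG$, with $\Omega^\infty E\simeq F_0$.

\smallskip
\noindent\emph{Step 2: periodicity.}
We have $\pi_kE=A'_k$ for $k\ge3$. By Lem.~\ref{Action}, applied over the universal cover of $\cG$, the Bott map acts on these groups as $\pm[y,-]$. By Prop.~\ref{Bott}(ii) it is an isomorphism $\pi_kE\to\pi_{k+2}E$ for all $k\ge3$. Hence
\[
  M:=\mathrm{colim}\big(E\xrightarrow{\beta}\Sigma^{-2}E\xrightarrow{\beta}\Sigma^{-4}E\to\cdots\big)
\]
is a K-theory, and $E\simeq\tau_{\ge3}M$.

\smallskip
\noindent\emph{Step 3: the low degrees.}
We now know that $\Omega^\infty\tau_{\ge3}M$ is a presentation of $\cA$ of level $3$. Applying Lem.~\ref{Looping} once and then again gives presentations
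\[
  \Omega^\infty\tau_{\ge2}\Sigma^{-1}M\ \text{ of $\cB$, of level $2$},
  \qquad
  \Omega^\infty\tau_{\ge1}\Sigma^{-2}M\ \text{ of $\cA$, of level $1$}.
\]
Pass from the first of these to level $3$ and apply Lem.~\ref{Looping} twice more. This gives a presentation $\Omega^\infty\tau_{\ge1}\Sigma^{-3}M$ of $\cB$ of level $1$. Presentations of level $1$ are equivalences, and $\Sigma^2M\simeq M$. Therefore $\cA\simeq\cK^0(M)$ and $\cB\simeq\cK^0(\Sigma M)$.

Under the first equivalence, $\iota$ corresponds to $y$. By Prop.~\ref{Standard}, the dual class of $T_M$ is then $\pm\xi y=\pm\hat u$. It has degree $\pm1$ under $\hat c$, so $\phi\circ T_M^{-1}$ is geometric.
\end{proof}

\section{Consequences for loop spaces and flux quantization}\label{Consequences}

From now on the group is the circle. For a K-theory $M$ on a gerbe with fundamental group $\Gamma$, we have
\begin{equation}\label{FundamentalGroups}
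  \pi_1\cK^0(M)=\pi_1M\rtimes\Gamma,
  \qquad
  \pi_1\cK^0(\Sigma M)=\pi_0M\rtimes\Gamma .
\end{equation}

\begin{corollary}[Rigidity]\label{Rigidity}
\
\begin{itemize}[leftmargin=1cm]
\item[\bf(i)] If $\cA$ is simply connected and $\cB$ is any space with $\Cyc(\cA)\simeq\Cyc(\cB)$, then $\cA\simeq\cB$.
\item[\bf(ii)] If $\cA$ is a connected finite-dimensional CW-complex and $\cB$ is any connected space with $\Cyc^0(\cA)\simeq\Cyc^0(\cB)$, then $\cA\simeq\cB$.
\end{itemize}
\end{corollary}

\begin{proof}
(i) The components of a cyclification are the free homotopy classes of loops. So $\Cyc(\cB)$ is connected, and $\cB$ is simply connected. If the equivalence is a T-duality, then \eqref{FundamentalGroups} forces $\Gamma=1$ and $M=0$. In that case both spaces are $B^3\Z$.

(ii) The universal cover of $\cK^0(M)$ retracts onto $B^3\Z$, which has cohomology in arbitrarily high degrees. So $\cA$ has no T-dual.
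\end{proof}

\begin{corollary}[K-theory of D-branes from T-duality]\label{HypothesisK}
Let $\cA$ be a space whose components are simply connected, and let $\cB$ be a connected space not equivalent to $\cA$. Put $\Lambda=\pi_1\cB$. Then $\Cyc(\cA)\simeq\Cyc(\cB)$ if and only if $\Lambda$ is abelian and
\[
  \cA\simeq\Omega^\infty(\KU\Lambda)\hq\BU(1),
  \qquad
  \cB\simeq\Omega^\infty(\Sigma\,\KU\Lambda)\hq\BU(1),
\]
where $\KU\Lambda$ is K-theory with coefficients in $\Lambda$. For $\Lambda=\Z$ these are the classifying spaces of twisted $K^0$ and twisted $K^1$.
\end{corollary}

\begin{proof}
The ``if'' direction is Prop.~\ref{Standard}. Conversely, the components of $\Cyc(\cA)$ are the spaces $\Cyc^0(\cA_i)$, where $\cA_i$ runs over the components of $\cA$. One of them corresponds to $\Cyc^0(\cB)$. If this equivalence were geometric, then $\cB$ would be simply connected, and $\cA\simeq\cB$ by Cor.~\ref{Rigidity}(i).

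So $\cA_i\simeq\cK^0(M)$ and $\cB\simeq\cK^0(\Sigma M)$. By \eqref{FundamentalGroups} we have $\Gamma=1$, $\pi_1M=0$ and $\pi_0M=\Lambda$. A free resolution of $\Lambda$ of length one shows that the $\KU$-module $M$ is $\KU\Lambda$. Since $\pi_0\Sigma M=0$, we have $\cB\simeq\cK(\Sigma M)$. Hence $\Cyc(\cA)\simeq\Cyc\,\cK(M)$ by Prop.~\ref{Standard}. The components of $\cK(M)$ are simply connected, so Cor.~\ref{Rigidity}(i), applied to each component, gives $\cA\simeq\cK(M)$.
\end{proof}

\begin{corollary}[T-duality excludes an M-theory lift and S-duality]\label{NoGo}
Let $\cA$ be a connected space that has a T-dual.
\begin{itemize}[leftmargin=1cm]
\item[\bf(i)] There is no connected space $\cX$ with $\cA\simeq\Cyc^0(\cX)$.
\item[\bf(ii)] If $\pi_3\cA\cong\Z^2$, then the self-equivalences of the universal cover of $\cA$ preserve a common rank-one summand of $\pi_3\cA$. In particular, they do not realize the standard action of $\mathrm{SL}_2(\Z)$ on the pair of 3-form fluxes.
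\end{itemize}
\end{corollary}

\begin{proof}
By Prop.~\ref{Bott}(i) and $[\hat I,\hat I]=0$, all Whitehead products among the groups $A'_k$ with $k\ge2$ vanish.

(i) Suppose that $\cA=\Cyc^0(\cX)$, and let $u_0\in A_2$ be its class $u$, which is non-zero. Then $[u_0,A_5]=[u_0,A_6]=0$. By Lem.~\ref{Calculus}(iii) for $\cX$, this gives $\pi_6\cX=\pi_7\cX=0$, so $A_6=0$. But $[y,[y,u_0]]\in A_6$ is non-zero by Prop.~\ref{Bott}(ii).

(ii) Here $A'_3\cong\Z$, so $A_5\cong A_7\cong\Z$ and $[y,-]:A_5\to A_7$ is an isomorphism. Hence $A'_3$ is the set of all $a\in\pi_3\cA$ with $[a,\pi_5\cA]=0$. This set is preserved by every self-equivalence.
\end{proof}

\begin{remark}[Hypothesis H]
Part (i) applies to every candidate law for the C-field in eleven dimensions, such as $B^4\Z$, $BE_8$, $S^4$ and $S^4\hq\mathrm{Sp}(2)$. The reduction of such a law is not twisted K-theory, and has no exact T-dual of any kind. The obstruction is not an effect of very high degrees. The proof of Cor.~\ref{NoGo} uses Prop.~\ref{Bott} only in degrees at most $7$, and so uses only the $8$-truncations of the two cyclifications.
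\end{remark}

Finally, the classification also constrains the geometric moduli stacks considered in \cite{SS24}, such as those of differential cohomology theories.

\begin{corollary}[Smooth $\infty$-stacks]
Let $\mathbf{A}$ and $\mathbf{B}$ be smooth $\infty$-stacks with underlying homotopy types $\cA$ and $\cB$. If their cyclifications with respect to the smooth circle are equivalent, then $\Cyc(\cA)\simeq\Cyc(\cB)$. So Thm.~\ref{Main} applies whenever the equivalence matches components of constant loops, and Cors.~\ref{Rigidity}(i) and \ref{HypothesisK} apply as stated.
\end{corollary}

\begin{proof}
Passing to underlying homotopy types preserves finite products and colimits, hence homotopy quotients. By Fact~\ref{Oka} it takes the smooth loop stack of $\mathbf{A}$ to $L\cA$, compatibly with rotation.
\end{proof}

\appendix

\section{Appendix: Technical background}\label{Background}

\begin{fact}[Whitehead products, {\cite[Ch.~X, XI]{Whitehead78}}]\label{WhiteheadFacts}
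The Whitehead product $\pi_p\times\pi_q\to\pi_{p+q-1}$, for $p,q\ge2$, is natural, bilinear and graded symmetric, and it satisfies the graded Jacobi identity. In an H-space all Whitehead products vanish and $\pi_1$ acts trivially. For a suitable generator $\eta\in\pi_3S^2$ and all $v,v'\in\pi_2$,
\[
  (v+v')\circ\eta=v\circ\eta+v'\circ\eta+[v,v'],\qquad [v,v]=2\,v\circ\eta .
\]
The Whitehead square of a generator of $\pi_4B\SU(2)$ is non-zero, since it corresponds to the commutator map of $\SU(2)$ \cite{Samelson54}.
\end{fact}

\begin{fact}[Evaluation fibration, \cite{Whitehead46}]\label{Evaluation}
Let $y\in\pi_3X$. In the long exact sequence of the evaluation map $\Map(S^3,X)_y\to X$, the boundary map
\[
  \pi_kX\longrightarrow\pi_{k-1}(\Omega^3X,y)\cong\pi_{k+2}X
\]
is $\pm[y,-]$ for $k\ge2$. The image of $\pi_1\Map(S^3,X)_y$ in $\pi_1X$ is the stabilizer of $y$.
\end{fact}

The following is classical as well. We include the short argument.

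\begin{lemma}[Group actions and Whitehead products]\label{Action}
Let a connected group $K$ act on a space $X$, fixing a base point. Let $\kappa:S^d\to K$ be a pointed map, and let $u\in\pi_{d+1}(X\hq K)$ be the image of the corresponding class under the section $BK\to X\hq K$. For a pointed map $f:S^k\to X$ with $k\ge2$, the class $[u,f]\in\pi_{k+d}X$ is, up to sign, the difference class of the two maps
\[
  S^d\times S^k\to X,\qquad (t,z)\mapsto\kappa(t)f(z)\quad\text{and}\quad(t,z)\mapsto f(z),
\]
which agree on $S^d\vee S^k$. For $k=1$ the same holds for $fu-u$, up to sign and the action of $f$.

If $X=\Omega^\infty E$ for a spectrum $E$ with $K$-action, then this class is $\pm f$ multiplied by the class of $\kappa$ in $\pi_d\Sigma^\infty K\subset\pi_d\Sigma^\infty_+K$.
\end{lemma}

\begin{proof}
By naturality we may pull back along $S^{d+1}\to BK$. The total space then becomes $X\cup(D^{d+1}\times X)$, glued along $(t,x)\mapsto\kappa(t)x$. Consider maps out of $(D^{d+1}\times *)\cup(S^d\times S^k)$ that represent $u$ on the first part.

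If such a map is $f(z)$ on the second part, then the obstruction to extending it over $D^{d+1}\times S^k$ is the Whitehead product, by its definition. If it is $\kappa(t)f(z)$ on the second part, then $\id\times f$ is an extension. The two maps differ only on the top cell of $S^d\times S^k$, so their obstructions differ by the difference class.

For $X=\Omega^\infty E$, the difference class is the restriction of the action $\Sigma^\infty_+K\otimes E\to E$ to the stable summand $S^d\wedge S^k$ of $S^d\times S^k$.
\end{proof}

\begin{fact}[Snaith's theorem, {\cite{Snaith81}\cite[\S6.5]{Lurie18}}]\label{Snaith}
The inclusion of line bundles into K-theory induces an equivalence of $E_\infty$-ring spectra
\[
  (\Sigma^\infty_+\BU(1))[\beta^{-1}]\simeq\KU .
\]
Hence $\KU$-modules are the same as spectra with $\BU(1)$-action on which $\beta$ acts invertibly.
\end{fact}

\begin{fact}[Smooth Oka principle, \cite{BBP19}]\label{Oka}
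Let $N$ be a smooth manifold and $\mathbf{A}$ a smooth $\infty$-stack with underlying homotopy type $\cA$. Then the natural map from the underlying homotopy type of the mapping stack $\Map(N,\mathbf{A})$ to the mapping space $\Map(N,\cA)$ is an equivalence.
\end{fact}

\end{document}
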